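\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Lengths of extremal rays and boundedness of singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 14M25.}
\keywords{lengths of extremal rays, pseudo-index, ascending chain condition, boundedness}

\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\newtheorem{thma}{Theorem}[section]
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove that klt Fano $n$-folds of Picard number at least two form a bounded family once all their rational curves have anticanonical degree at least $\lfloor n/2\rfloor+\varepsilon$. No bound on the singularities, the Cartier index, or the volume is assumed. Toric examples show that the constant $\lfloor n/2\rfloor$ is optimal for $n\geq 3$. As an application, we find the exact threshold above which the pseudo-indices of these varieties satisfy the ascending chain condition.
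\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result concerns the pseudo-index $\iota(X)$ of a Fano variety $X$, which is the least value of $-K_X\cdot C$ on rational curves $C\subset X$.

\begin{thma}[Theorem \ref{bounded}]\label{A}
Fix $n\geq 2$ and $\varepsilon>0$. The klt Fano $n$-folds $X$ with
\[
\rho(X)\geq 2\quad\text{and}\quad \iota(X)\geq \lfloor n/2\rfloor+\varepsilon
\]
form a bounded family. If we also require $\dim\Sing X\leq s$, where $0\leq s\leq n-2$, then $\lfloor n/2\rfloor$ can be replaced by $\lfloor s/2\rfloor+1$.
\end{thma}

Here $X$ need not be toric or $\Q$-factorial. The standard boundedness theorems for singular Fano varieties assume a bound on the Cartier index (see \cite{hmx}) or on the log discrepancies (see \cite{birkar2}). We show that such a bound is forced by the lengths of rational curves.

\begin{thma}[Theorem \ref{main}]\label{B}
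Let $X$ be a klt Fano $n$-fold with $\rho(X)\geq 2$. Let $E$ be an exceptional prime divisor over $X$ with log discrepancy $a$ and with center of dimension $s$. Put $r=\lfloor s/2\rfloor+1$. Then
\[
\iota(X)\leq r+(n+1-r)a.
\]
\end{thma}

For $s\geq 1$, the number $r$ cannot be lowered in any dimension.

\begin{thma}[Example \ref{example}]\label{C}
Let $1\leq s\leq n-2$, and let $\alpha$ be a rational number with $0<\alpha\leq\lfloor s/2\rfloor+1$. Then the $\Q$-factorial toric Fano $n$-folds $X$ with $\rho(X)=2$, $\dim\Sing X=s$, and $\iota(X)=\alpha$ form an unbounded family.
\end{thma}

Fujino and Ishitsuka conjectured the ascending chain condition (ACC) for the lengths of $\Q$-factorial log canonical Fano $n$-folds of Picard number one, and proved it for toric varieties (see \cite{fi}). Fujino and Sato showed that the ACC fails for birational extremal rays (see \cite[Example 3.3.1]{fs}). For klt Fano varieties of higher Picard number, the theorems above answer the corresponding question for the pseudo-index.

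\begin{cora}[Corollary \ref{acc}]\label{D}
Let $n\geq 3$ and $\lambda\geq 0$. The set of pseudo-indices greater than $\lambda$ of klt Fano $n$-folds with $\rho\geq 2$ satisfies the ACC if and only if $\lambda\geq\lfloor n/2\rfloor$. The same holds for $\Q$-factorial toric Fano $n$-folds of arbitrary Picard number.
\end{cora}

We do not settle the Fujino--Ishitsuka conjecture itself. In Picard number one, Theorem \ref{A} fails for $n\geq3$, because $\PP(1,1,k,\dots,k)$ has pseudo-index $n-1+2/k$.

Earlier work on large pseudo-index is mostly about bounding $\rho$. Wi\'sniewski \cite{wisniewski} proved that a Fano manifold with $\iota>n/2+1$ has $\rho=1$. The generalized Mukai inequality $\rho(\iota-1)\leq n$ was conjectured in \cite{bcdd}, and a proof for manifolds is given in the preprint \cite{openai}. For singular toric and spherical varieties, see \cite{fujita-toric} and \cite{ghp}. For isolated quotient singularities, see \cite{chen}. That inequality gives $\iota\leq n/2+1$ when $\rho\geq2$, but it says nothing about the singularities.

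Our proof turns a divisor of small log discrepancy into a log canonical center $W$, with little loss of pseudo-index. We show that $\rho(X)\leq\rho(W)$, and that $\dim W$ is too small to allow $\rho(W)\geq 2$. The first assertion adapts Casagrande's idea of running a Mori program for the negative of a prime divisor (see \cite{casagrande}, and \cite{dn} for a singular version). The second adapts Wi\'sniewski's dimension count, with the sharp length estimates of \cite{jlr} and \cite{fjlr} in place of deformation theory. Passing to the boundary in order to bound $\rho$ also appears, for log Fano manifolds, in \cite{fujita-log}.

Section \ref{sec2} fixes the notation and lists the results that we quote from the minimal model program. Section \ref{sec3} contains the estimates. We review lengths of extremal rays in subsection \ref{sub31}, compare Picard numbers in subsection \ref{sub32}, prove Theorem \ref{B} in subsection \ref{sub33}, and give the examples in subsection \ref{sub34}. Boundedness and the ACC are deduced in Section \ref{sec4}.

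All varieties are defined over $\mathbb C$. We use the cone, contraction, rationality, and basepoint-free theorems and the negativity lemma as in \cite{km}.

\section{Preliminaries}\label{sec2}

\subsection{Pairs and pseudo-indices}

\begin{say}
A pair $(X,B)$ consists of a normal projective variety $X$ and an effective $\Q$-divisor $B$ such that $K_X+B$ is $\Q$-Cartier. We write $a(E,X,B)$ for the \emph{log} discrepancy of a prime divisor $E$ over $X$, and we omit $B$ if $B=0$. A \emph{contraction} is a surjective projective morphism of normal varieties with connected fibers. We put $\rho(X)=\dim N^1(X)$.
\end{say}

\begin{defn}
A pair $(X,B)$ is \emph{log Fano} if $-(K_X+B)$ is ample. If it is also log canonical and $\dim X>0$, its \emph{pseudo-index} is
\[
\iota(X,B)=\min\{-(K_X+B)\cdot C \mid C\subset X \text{ is a rational curve}\}.
\]
Rational curves are allowed to be singular.
\end{defn}

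\subsection{Results from the minimal model program}

\begin{lem}\label{extract}
Let $(X,B)$ be klt, and let $E$ be an exceptional prime divisor over $X$ with $b=a(E,X,B)<1$. Then there is a birational contraction $\pi\colon Y\to X$ with exceptional locus $E$ such that $-E$ is $\Q$-Cartier and $\pi$-ample. It depends only on $X$ and $E$. If $B_Y$ is the strict transform of $B$, then
\[
K_Y+B_Y+(1-b)E=\pi^*(K_X+B).
\]
\end{lem}

\begin{proof}
By \cite[Corollary 1.4.3]{bchm}, there is a $\Q$-factorial model $Y_0\to X$ whose only exceptional divisor is $E$. For a small rational $\delta>0$, the divisor $K_{Y_0}+B_{Y_0}+(1-b-\delta)E$ is klt and is $\Q$-linearly equivalent to $-\delta E$ over $X$. Let $Y$ be its log canonical model over $X$. The negativity lemma shows that $E$ is not contracted on $Y$. Since $-E$ is $\pi$-ample, every contracted curve lies in $E$. Finally, $Y$ is the relative Proj of the algebra of valuation ideals of $E$, which does not involve $B$.
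\end{proof}

\begin{thm}[Subadjunction, {\cite[Theorem 4.1]{fg}}]\label{subadj}
Let $W$ be a minimal log canonical center of a log canonical pair $(X,\Gamma)$. Then $W$ is normal, and there is a klt pair $(W,\Gamma_W)$ with $(K_X+\Gamma)|_W\sim_\Q K_W+\Gamma_W$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{birkar2}, \cite[Lemma 2.24]{birkar1}}]\label{bab}
Fix $n$ and $\delta>0$. The Fano $n$-folds all of whose log discrepancies are at least $\delta$ form a bounded family. In any bounded family of klt Fano varieties, the Cartier indices of the canonical divisors are bounded.
\end{thm}

\section{Estimates of pseudo-indices}\label{sec3}

\subsection{Review of the known estimates of lengths}\label{sub31}

The next theorem rests on the optimal bend-and-break bound of \cite{jlr}. We state only the klt case.

\begin{thm}[{\cite[Theorem 2.1]{fjlr}}]\label{length}
Let $(Y,\Delta)$ be klt, and let $\varphi\colon Y\to Z$ be a contraction such that $-(K_Y+\Delta)$ is $\varphi$-ample. Then every positive-dimensional irreducible component $\Phi$ of a fiber of $\varphi$ is covered by rational curves $C$ with
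\[
0<-(K_Y+\Delta)\cdot C\leq\dim\Phi+1.
\]
\end{thm}

In particular, $\iota(X,B)\leq \dim X+1$ for a klt log Fano pair. The bound improves for curves that meet a boundary divisor of coefficient one. See \cite[Theorem 1.7]{fh} for a much more general result of this kind. We include the classical vanishing argument for the case that we need.

\begin{lem}\label{one}
Let $(Y,\Delta)$ be klt, and let $E$ be a $\Q$-Cartier prime divisor whose coefficient in $\Delta$ is $1-b$. Put $\Theta=\Delta+bE$. Let $\varphi\colon Y\to Z$ be a contraction which is finite on $E$, and assume that $E$ and $-(K_Y+\Theta)$ are $\varphi$-ample. Then every curve $C$ contracted by $\varphi$ satisfies
\[
C\simeq\PP^1\quad\text{and}\quad -(K_Y+\Theta)\cdot C\leq 1.
\]
\end{lem}

\begin{proof}
Since $E$ is $\varphi$-ample and finite over $Z$, all fibers have dimension at most one. Hence $R^1\varphi_*$ is right exact on coherent sheaves. The divisor $-(K_Y+\Delta)$ is $\varphi$-ample, so $R^1\varphi_*\mathcal O_Y=0$. Thus $H^1(C,\mathcal O_C)=0$, that is, $C\simeq\PP^1$.

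Suppose that $-(K_Y+\Theta)\cdot C>1$. On the reduced fiber containing $C$, take a line bundle of degree $-1$ on $C$ and of degree $0$ on the other components. It lifts to all thickenings of this one-dimensional fiber. By Grothendieck's existence theorem and Artin approximation, it extends to a line bundle $M$ on $Y$ after we replace $Z$ by an \'etale neighborhood of $\varphi(C)$. After shrinking $Z$, the divisor $M-(K_Y+\Theta)$ is $\varphi$-ample.

Let $\mathcal J$ be the multiplier ideal of $(Y,\Theta)$. Nadel vanishing gives $R^1\varphi_*(\mathcal J\otimes M)=0$. The zero set of $\mathcal J$ is $E$, which meets $C$ and does not contain it. So $\mathcal J\cdot\mathcal O_C\simeq\mathcal O_{\PP^1}(-m)$ with $m\geq 1$. Then $\mathcal J\otimes M$ has the quotient $\mathcal O_{\PP^1}(-m-1)$, whose $H^1$ is nonzero. This contradicts right exactness.
\end{proof}

\subsection{Picard numbers}\label{sub32}

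We begin with a version of Wi\'sniewski's bound for klt pairs.

\begin{prop}\label{wis}
Let $r$ be a positive integer, and let $(W,B)$ be a klt log Fano pair with $\rho(W)\geq 2$ and $\iota(W,B)>r$. Then $\dim W\geq 2r$.
\end{prop}

\begin{proof}
Put $d=\dim W$ and $H=-(K_W+B)$. We assume $d\leq 2r-1$ and derive a contradiction.

\setcounter{step}{0}
\begin{step}
We construct a rational fibration whose fibers have dimension at least $r$.

By Theorem \ref{length}, $W$ is covered by rational curves of $H$-degree at most $d+1\leq 2r$. Such curves form finitely many families, so some irreducible component $V$ of $\operatorname{RatCurves}^n(W)$ of degree at most $2r$ is a covering family. A limit of its members is a cycle of rational curves, each of degree greater than $r$. Such a cycle must be irreducible and reduced. Hence $V$ is proper.

Let $T_m(x)$ be the set of points joined to $x$ by a chain of at most $m$ members of $V$. The condition $y\in T_m(x)$ is closed in $W\times W$. By \cite[IV.4.16]{kollar}, there are an integer $m_0$, a dense open set $W^\circ\subset W$, and a proper morphism $W^\circ\to Q^\circ$ whose fiber through $x$ is $T_{m_0}(x)$.

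Let $G$ be a general fiber and put $g=\dim G>0$. Then $(G,B|_G)$ is klt and $-(K_G+B|_G)=H|_G$. Theorem \ref{length} gives $g+1>r$. Thus $g\geq r$.
\end{step}

\begin{step}
Let $N$ be a Cartier divisor of degree zero on the members of $V$. We show by induction on $m$ that $N\cdot C=0$ for every curve $C\subset T_m(x)$.

There is nothing to prove for $T_0(x)=\{x\}$. Let $C\subset T_{m+1}(x)$ be a curve which is not a member of $V$. Then $C$ is swept out by a one-parameter family of members that meet $T_m(x)$. Pulling back the universal family, we obtain a $\PP^1$-bundle $\Sigma$ over a smooth projective curve and a morphism $\Sigma\to W$ whose image contains $C$. The inverse image of $T_m(x)$ contains a horizontal curve. The pull-back of $N$ has degree zero on this curve and on the fibers. Since $\rho(\Sigma)=2$, it is numerically trivial. So $N\cdot C=0$.
\end{step}

\begin{step}
We compare the fibration with an extremal ray.

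Since $\rho(W)\geq2$, some extremal ray $R$ of $\NE(W)$ does not contain the class of $V$. Choose $N$ as in Step 2 with $N\cdot R\neq0$. Let $\Phi$ be a positive-dimensional irreducible component of a fiber of the contraction of $R$. Then $\dim\Phi\geq r$ by Theorem \ref{length}.

Let $Q$ be the closure in $\operatorname{Hilb}(W)$ of the locus of general fibers $G$, and let $\mathcal G\to Q$ be the universal family. Then $\dim Q=d-g$, and $\mathcal G\to W$ is surjective. By flatness, every irreducible component of $\mathcal G\times_Q\mathcal G$ dominates $Q$. Hence the closed condition $y\in T_{m_0}(x)$ holds for any two points $x,y$ of any fiber $\mathcal G_q$.

By Step 2, $\mathcal G_q\cap\Phi$ contains no curve. Thus the inverse image of $\Phi$ in $\mathcal G$ is finite over $Q$, and it maps onto $\Phi$. We obtain
\[
d=g+\dim Q\geq g+\dim\Phi\geq 2r.
\]
\end{step}
This contradicts our assumption on $d$.
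\end{proof}

The next proposition is a Lefschetz-type statement for a divisor $E$ that need not be ample. We avoid $\Q$-factorializations in its proof, since they would create curves of degree zero.

\begin{prop}\label{lef}
Let $(Y,\Delta)$ be klt and put $H=-(K_Y+\Delta)$. Let $E$ be a $\Q$-Cartier prime divisor whose coefficient in $\Delta$ is $1-b$. Assume that there is a rational number $t_0>b$ such that $H-t_0E$ is ample and
\begin{equation}\label{long}
(1-b/t_0)\,H\cdot C>1\quad\text{for every rational curve } C\not\subset E.
\end{equation}
Then every $\Q$-Cartier divisor $N$ on $Y$ with $N|_E\equiv0$ is numerically trivial.
\end{prop}

\begin{proof}
For $t>t'>0$ we have
\begin{equation}\label{scale}
H-tE=\frac t{t'}(H-t'E)+\Bigl(\frac t{t'}-1\Bigr)(K_Y+\Delta).
\end{equation}
So increasing $t$ amounts to running a $(K_Y+\Delta)$-minimal model program with ample scaling.

Starting from $(Y_1,\Delta_1,E_1)=(Y,\Delta,E)$, we construct birational models $(Y_i,\Delta_i,E_i)$ and rational numbers $t_0<t_1<\cdots$. With $H_i=-(K_{Y_i}+\Delta_i)$, they will have the following properties.
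\begin{itemize}
\item[(a)] $(Y_i,\Delta_i)$ is klt, and $E_i$ is a $\Q$-Cartier prime divisor with coefficient $1-b$ in $\Delta_i$.
\item[(b)] $H_i-tE_i$ is ample for $t$ slightly greater than $t_{i-1}$.
\item[(c)] Condition \eqref{long} holds for $H_i$ and $E_i$.
\end{itemize}

\setcounter{step}{0}
\begin{step}
We construct the next model.

Let $t_i$ be the largest $t$ for which $H_i-tE_i$ is nef. It is finite because $E_i$ is effective and nonzero. By (b) and \eqref{scale} on $Y_i$, the rationality and basepoint-free theorems apply. So $t_i\in\Q$, and there is a contraction $\varphi_i\colon Y_i\to Z_i$ with
\[
H_i-t_iE_i\sim_\Q\varphi_i^*A_i
\]
for an ample $\Q$-divisor $A_i$. By (b), $E_i$ is $\varphi_i$-ample, and hence so is $H_i$. If $\varphi_i$ is not birational, we stop.

Otherwise, let $\psi_i\colon (Y_{i+1},\Delta_{i+1})\to Z_i$ be the log canonical model of $(Y_i,\Delta_i)$ over $Z_i$. It exists by \cite[Theorem 1.2]{bchm}, and it is klt. By the negativity lemma, $E_i$ is not $\varphi_i$-exceptional. Let $E_{i+1}$ be its strict transform. Pushing forward, we get
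\[
H_{i+1}-t_iE_{i+1}\sim_\Q\psi_i^*A_i.
\]
So $E_{i+1}$ is $\Q$-Cartier and $-E_{i+1}$ is $\psi_i$-ample. This gives (a) and (b).

Put $T=\varphi_i(E_i)$. Every positive-dimensional fiber of $\varphi_i$ meets $E_i$. Hence $\varphi_i$ and $\psi_i$ are isomorphisms over $Z_i\setminus T$. Every curve contracted by $\psi_i$ lies in $E_{i+1}$, so $\psi_i^{-1}(T)=E_{i+1}$. Let $p$ and $q$ be the projections from the normalized graph of $Y_i\dashrightarrow Y_{i+1}$. By the negativity lemma,
\[
q^*H_{i+1}=p^*H_i+G_i,
\]
where $G_i$ is effective, $q$-exceptional, and supported over $T$. A rational curve $C\not\subset E_{i+1}$ is therefore the strict transform of a rational curve $C'\not\subset E_i$, and $H_{i+1}\cdot C\geq H_i\cdot C'$. This gives (c).
\end{step}

\begin{step}
We check that the construction stops.

For $t\geq t_i$, we have
\[
p^*(H_i-tE_i)=q^*(H_{i+1}-tE_{i+1})+(t/t_i-1)G_i.
\]
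Hence $Y\dashrightarrow Y_i$ is the ample model of $H-tE$ for $t_{i-1}<t<t_i$. These models are pairwise distinct, since $H_i-tE_i$ is not nef for $t>t_i$.

Put $A=H-t_0E$. By \eqref{scale}, the models with $i\geq2$ are ample models of divisors
\[
K_Y+\Delta+uA,\qquad u=\frac t{t-t_0}\in\Bigl[1,\frac{t_1}{t_1-t_0}\Bigr].
\]
Since $A$ is ample, there are only finitely many such models by \cite[Corollary 1.1.5]{bchm}. Thus some $\varphi_l$ is not birational.
\end{step}

\begin{step}
We show that every extremal ray $R$ of $\NE(Y_i/Z_i)$ contains the class of a curve in $E_i$.

Suppose not. Then the contraction of $R$ is finite on $E_i$. On $R$ we have $H_i=t_iE_i$, so
\[
-(K_{Y_i}+\Delta_i+bE_i)\cdot C=(1-b/t_i)\,H_i\cdot C>0
\]
for every curve $C$ with $[C]\in R$. By Lemma \ref{one}, $C$ is rational and this number is at most $1$. Since $C\not\subset E_i$ and $t_i>t_0$, this contradicts (c).
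\end{step}

\begin{step}
We carry $N$ along the sequence.

Put $N_1=N$, and suppose that $N_i$ is a $\Q$-Cartier divisor on $Y_i$ with $N_i|_{E_i}\equiv0$. By Step 3, $N_i$ is numerically trivial over $Z_i$. The relative basepoint-free theorem gives $N_i\sim_\Q\varphi_i^*M_i$ for a $\Q$-Cartier divisor $M_i$. This divisor is numerically trivial on $\varphi_i(E_i)$. If $i<l$, put $N_{i+1}=\psi_i^*M_i$. Then $N_{i+1}|_{E_{i+1}}\equiv0$, and $N_i\equiv 0$ if and only if $N_{i+1}\equiv0$.

All fibers of $\varphi_l$ have positive dimension, so $\varphi_l(E_l)=Z_l$. Hence $M_l\equiv0$.
\end{step}
It follows that $N_l\equiv0$, and so $N\equiv0$.
\end{proof}

\begin{cor}\label{center}
Let $X$ be a klt Fano variety. Let $\Gamma\sim_\Q-\gamma K_X$ be an effective $\Q$-divisor such that $(X,\Gamma)$ is log canonical and $(1-\gamma)\iota(X)>1$. Then $\rho(X)\leq\rho(W)$ for every log canonical center $W$ of $(X,\Gamma)$ of codimension at least two.
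\end{cor}

\begin{proof}
Choose a prime divisor $F$ over $X$ with center $W$ and $a(F,X,\Gamma)=0$. For a small rational $\eta>0$, the pair $(X,(1-\eta)\Gamma)$ is klt, and $F$ has log discrepancy $b=\eta\, a(F,X)<1$ for this pair. Let $\pi\colon Y\to X$ be the extraction of $F$ from Lemma \ref{extract}. It does not depend on $\eta$. Fix a rational $\tau>0$ such that $-\pi^*K_X-\tau F$ is ample.

Put $\kappa=1-(1-\eta)\gamma$ and $t_0=\kappa\tau$. Define $\Delta$ by $K_Y+\Delta=\pi^*(K_X+(1-\eta)\Gamma)$. Then $H=-(K_Y+\Delta)\sim_\Q-\kappa\pi^*K_X$, and $H-t_0F$ is ample. As $\eta\to0$, the number $(\kappa-b/\tau)\iota(X)$ tends to $(1-\gamma)\iota(X)>1$. So, for small $\eta$, we have $t_0>b$ and
\[
(1-b/t_0)\,H\cdot C\geq(\kappa-b/\tau)\,\iota(X)>1
\]
for every rational curve $C\not\subset F$.

If $N$ is a Cartier divisor on $X$ with $N|_W\equiv0$, then $\pi^*N|_F\equiv0$. Proposition \ref{lef} gives $N\equiv0$. Thus $N^1(X)\to N^1(W)$ is injective.
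\end{proof}

\subsection{New estimate of pseudo-indices}\label{sub33}

\begin{thm}[Theorem \ref{B}]\label{main}
Let $X$ be a klt Fano $n$-fold with $\rho(X)\geq2$. Let $E$ be an exceptional prime divisor over $X$ with center $S$. Put $a=a(E,X)$ and $r=\lfloor \frac12\dim S\rfloor+1$. Then
\[
\iota(X)\leq r+(n+1-r)a.
\]
\end{thm}

\begin{proof}
Write $\iota=\iota(X)$ and assume that
\begin{equation}\label{contra}
(n+1-r)a<\iota-r.
\end{equation}
Since $\iota\leq n+1$, we have $a<1$. Let $\pi\colon Y\to X$ be the extraction of $E$ from Lemma \ref{extract}, and put $H=-\pi^*K_X$. Then $Y$ is klt and
\[
-K_Y=H+(1-a)E.
\]
For small rational $t>0$, the divisor $H-tE$ is ample, and $(Y,(1-a+t)E)$ is a klt log Fano pair. In particular, $\NE(Y)$ is rational polyhedral. Let $\theta>0$ be the largest $t$ such that $H-tE$ is nef.

\setcounter{step}{0}
\begin{step}
We bound $\theta$ from below.

There is an extremal ray $R$ of $\NE(Y)$ with $(H-\theta E)\cdot R=0$. Since $H-tE$ is ample for $0<t<\theta$, the divisors $E$, $H$, and $-K_Y$ are positive on $R$. By Theorem \ref{length}, $R$ is spanned by a rational curve $C$ with $-K_Y\cdot C\leq n+1$. As $H\cdot C>0$, the image $\pi(C)$ is a rational curve, so $H\cdot C\geq\iota$. Therefore
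\[
n+1\geq-K_Y\cdot C=\Bigl(1+\frac{1-a}\theta\Bigr)H\cdot C\geq\Bigl(1+\frac{1-a}\theta\Bigr)\iota .
\]
It follows that
\[
\frac{a\iota}\theta\leq\frac{a(n+1-\iota)}{1-a}<\iota-r,
\]
where the last inequality is equivalent to \eqref{contra}. So we can fix a rational number $t$ with $0<t<\theta$ and
\begin{equation}\label{choice}
(1-a/t)\,\iota>r.
\end{equation}
\end{step}

\begin{step}
We create a log canonical center inside $S$.

Choose a general effective $\Q$-divisor $D\sim_\Q\frac at(H-tE)$, so that $(Y,D)$ is klt and $E\not\subset\operatorname{Supp}D$. Put $\Gamma_0=\pi_*D$. Then
\[
\Gamma_0\sim_\Q-\frac atK_X\quad\text{and}\quad\pi^*\Gamma_0=D+aE.
\]
Hence $a(E,X,\Gamma_0)=0$, and $(X,\Gamma_0)$ is klt outside $S$.

Let $c\in(0,1]$ be the log canonical threshold of $\Gamma_0$. Put $\Gamma=c\Gamma_0$ and $\gamma=ca/t$. Then $(X,\Gamma)$ is log canonical, and it has a minimal log canonical center $W\subset S$. By \eqref{choice},
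\[
(1-\gamma)\,\iota>r\geq1.
\]
\end{step}

\begin{step}
We estimate $\dim W$.

Corollary \ref{center} gives $\rho(W)\geq\rho(X)\geq2$. By Theorem \ref{subadj}, there is a klt pair $(W,\Gamma_W)$ with
\[
-(K_W+\Gamma_W)\sim_\Q-(1-\gamma)K_X|_W.
\]
It is log Fano, and $\iota(W,\Gamma_W)\geq(1-\gamma)\iota>r$. Proposition \ref{wis} gives $\dim W\geq2r$.
\end{step}
On the other hand, $\dim W\leq\dim S\leq2r-1$ by the definition of $r$. So \eqref{contra} is impossible.
\end{proof}

\subsection{Examples}\label{sub34}

The following Fano varieties carry small contractions similar to those in \cite[Example 3.3.2]{fs}. They prove Theorem \ref{C}.

\begin{ex}\label{example}
Fix integers $p,f\geq1$, $c,k\geq2$, and $j\geq0$. Put $n=p+c+f-1$. Take a basis
\[
u_1,\dots,u_p,\quad v_1,\dots,v_{c-1},\quad w_1,\dots,w_f
\]
of $\mathbb Z^n$, and put
\[
e=-\sum_{i=1}^fw_i,\qquad u_0=je-\sum_{i=1}^pu_i,\qquad v_c=ke-\sum_{i=1}^{c-1}v_i.
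\]
Consider the fan whose maximal cones are spanned by all the $u$'s but one, together with all the $v$'s and $w$'s but one. Its toric variety $X$ is a locally trivial bundle over $\PP^p$ with fiber
\[
F=\PP(\underbrace{1,\dots,1}_c,\underbrace{k,\dots,k}_f).
\]
So $X$ is $\Q$-factorial with $\rho(X)=2$. Its singular locus is $V(\langle v_1,\dots,v_c\rangle)$, which has dimension $s=p+f-1$. The primitive vector $e=(v_1+\dots+v_c)/k$ defines an exceptional divisor with this center and with log discrepancy $c/k$.

We compute the degrees of the torus invariant curves $C$. Since $-K_F=\mathcal O_F(c+fk)$, a curve in a fiber has degree $f+c/k$ or $c+fk$, and the first value occurs. Every other invariant curve maps isomorphically onto a line of $\PP^p$, so it has degree one on each $V(u_i)$. Its wall relation is
\[
\sum_{i=0}^pu_i-\frac jk\sum_{i=1}^cv_i=0\qquad\text{or}\qquad\sum_{i=0}^pu_i+j\sum_{i=1}^fw_i=0,
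\]
according as the wall omits one of the $w$'s or one of the $v$'s. Thus $-K_X\cdot C$ equals $p+1-jc/k$ or $p+1+jf$. Every curve is numerically equivalent to a sum of invariant curves. Hence $X$ is Fano when $jc/k<p+1$, and then
\[
\iota(X)=\min\Bigl\{p+1-\frac{jc}k,\ f+\frac ck\Bigr\}.
\]

Now let $1\leq s\leq n-2$ and $r=\lfloor s/2\rfloor+1$. Take
\[
f=r,\qquad p=s+1-r,\qquad c=n-s.
\]
Then $p\geq1$ and $p+1\geq r$. Given $\alpha\in\Q\cap(0,r]$, there are pairs $(j,k)$ with $k$ arbitrarily large and $p+1-jc/k=\alpha$. For these pairs, $\iota(X)=\alpha$. The log discrepancies $c/k$ tend to zero, so the Cartier indices of $K_X$ are unbounded. By Theorem \ref{bab}, these varieties do not form a bounded family.
\end{ex}

\begin{rem}
If $s$ is odd, then $p=r$ above. Taking $j=0$ and $k\geq c$, we get $\iota(X)=r+a$ with $a=c/k$. So, for odd $s$, the error term in Theorem \ref{main} has the right order as $a\to0$. For odd $n\geq 3$, the same example shows that the hypothesis of Theorem \ref{A} cannot be weakened to $\iota(X)>\lfloor n/2\rfloor$. We do not claim that the coefficient $n+1-r$ is optimal.
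\end{rem}

\section{Boundedness and the ascending chain condition}\label{sec4}

\subsection{Boundedness}

The case $s=n-2$ of the next theorem puts no condition on the singular locus and gives the first assertion of Theorem \ref{A}.

\begin{thm}[Theorem \ref{A}]\label{bounded}
Fix integers $n$ and $s$ with $0\leq s\leq n-2$, and fix $\varepsilon>0$. The klt Fano $n$-folds $X$ with
\[
\rho(X)\geq2,\qquad\dim\Sing X\leq s,\qquad\iota(X)\geq\lfloor s/2\rfloor+1+\varepsilon
\]
form a bounded family. Their pseudo-indices take only finitely many values.
\end{thm}

\begin{proof}
Let $E$ be a prime divisor over $X$ with $a=a(E,X)<1$. Then $E$ is exceptional and its center lies in $\Sing X$. Theorem \ref{main} gives
\[
\iota(X)\leq\lfloor s/2\rfloor+1+na,
\]
so $a\geq\varepsilon/n$. Theorem \ref{bab} with $\delta=\min\{1,\varepsilon/n\}$ gives boundedness. It also gives a positive integer $I$, depending only on $n$ and $\varepsilon$, such that $IK_X$ is Cartier. Hence $\iota(X)\in\frac1I\mathbb Z\cap(0,n+1]$.
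\end{proof}

For example, in each dimension, the klt Fano varieties with $\rho\geq2$, $\dim\Sing X\leq1$, and $\iota\geq1+\varepsilon$ are bounded.

\subsection{The ascending chain condition}

\begin{cor}[Corollary \ref{D}]\label{acc}
Let $n\geq3$. Let $\mathcal I_n$ be the set of pseudo-indices of klt Fano $n$-folds with $\rho\geq2$. Then
\[
\mathcal I_n\cap(0,\lfloor n/2\rfloor]=\Q\cap(0,\lfloor n/2\rfloor],
\]
and $\mathcal I_n\cap[\lfloor n/2\rfloor+\varepsilon,\infty)$ is finite for every $\varepsilon>0$. In particular, for $\lambda\geq 0$, the set $\mathcal I_n\cap(\lambda,\infty)$ satisfies the ACC if and only if $\lambda\geq\lfloor n/2\rfloor$. The last assertion also holds for the pseudo-indices of all $\Q$-factorial toric Fano $n$-folds.
\end{cor}

\begin{proof}
The equality follows from Example \ref{example}, and the finiteness follows from Theorem \ref{bounded}, both with $s=n-2$. Together they give the assertion on the ACC. For toric varieties, it remains to include Picard number one. In that case the pseudo-index is the length of the unique extremal ray, and these lengths satisfy the ACC by the main theorem of \cite{fi}.
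\end{proof}

\begin{rem}
One may also minimize $-K_X\cdot C$ over all curves. This minimum is at most $\iota(X)$, lies in $\frac1I\mathbb Z$ whenever $IK_X$ is Cartier, and equals $\iota(X)$ for toric $X$. Hence the four results of the introduction hold for it as well.
\end{rem}

\end{document}
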